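\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{Explicit algebraicity and optimal degree bounds for systems of functional equations with catalytic variables}
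\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We convert any system of $n$ discrete differential equations of order $k$ and degree $\delta$, over any commutative ring, into an explicit fixed-point system of polynomial equations. No deformation is needed. We then identify the largest possible algebraicity degree of the solutions with a count of curves having $nk$ singular points. We determine this number up to a factor $C^{nk}$, with $C$ absolute, for all $n,k\ge1$ and $\delta\ge2$, and we find its exact leading term as $\delta\to\infty$. The construction can be iterated, which gives effective algebraicity for any number of nested catalytic variables.
\end{abstract}

\section{Introduction}

A recursive description of planar maps or lattice paths often has to keep track of an auxiliary statistic, recorded by a \emph{catalytic} variable $u$. The generating functions then satisfy a system of discrete differential equations (DDEs)
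\begin{equation}\label{eq:sys}
F_i=f_i(u)+t\cdot Q_i(\nabla^kF_1,\dots,\nabla^kF_n,t,u),\qquad 1\le i\le n,
\end{equation}
where the $f_i$ and $Q_i$ are polynomials over a commutative ring $R$, and, for a fixed $a\in R$,
\[
\nabla^kF:=(F,\Delta F,\dots,\Delta^kF),\qquad \Delta F:=\frac{F(t,u)-F(t,a)}{u-a}.
\]
Comparing coefficients of $t$ shows that \eqref{eq:sys} has a unique solution in $R[u][[t]]^n$. We say that the system has \emph{degree at most $\delta$} if all $f_i$ and $Q_i$ have total degree at most $\delta$.

Over a field $\K$ of characteristic $0$, Bousquet-M\'elou and Jehanne~\cite{BMJ} proved effectively that the solution is algebraic when $n=1$. Notarantonio and Yurkevich~\cite{NY23,NY25} did so for all $n$, and bounded the degree of $F_i$ over $\K(t,u)$ by
\begin{equation}\label{eq:old}
n^{2n^2k^2}\,\big((k+1)\delta\big)^{n^2k^2(n+2)+n}\big/(nk)!^{nk}.
\end{equation}
Both proofs deform the equations until a certain Jacobian determinant has $nk$ distinct roots.

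Our first result removes the deformation and all hypotheses on the coefficients. Call a polynomial system \emph{proper} if it has the form $Z=t\cdot\Theta(Z,t,u)$. Such a system has a unique power series solution, at which its Jacobian matrix is invertible. Over a field $\K$, this solution therefore generates a separable extension of $\K(t,u)$, of degree at most the B\'ezout number.

\begin{thm}\label{thm:alg}
Let $R$ be any commutative ring and $n,k\ge1$. From \eqref{eq:sys} one can compute, by Euclidean divisions, a proper system over $R$ in $(2n+1)nk+n$ unknowns such that every $F_i$ is an explicit polynomial in $u$ and in its solution. In particular, over a field $\K$ of any characteristic, the $F_i$ are algebraic over $\K(t,u)$.
\end{thm}

The idea is to take as an unknown a monic \emph{matrix} factor of the Jacobian matrix, in place of the roots of its determinant. Our second result concerns the best possible replacement for \eqref{eq:old}.

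\begin{thm}\label{thm:deg}
Let $n,k\ge1$ and $\delta\ge2$, and put $N:=nk$ and $\tau:=\binom{n+1}{2}$. The integer $D=D(n,k,\delta)$ defined in Section~\ref{sec:conf} has the following properties.
\begin{enumerate}
\item[(i)] For every system \eqref{eq:sys} of degree at most $\delta$ over any field $\K$, the degree of $F_i(t,a)$ over $\K(t)$ is at most $D$, and the degree of $F_i(t,u)$ over $\K(t,u)$ is at most $\delta^nD$. Some systems over $\Q$ attain both bounds for all $i$.
\item[(ii)] We have
\[
\frac12\Big(\tau\,\delta^n(\delta-1)^2\Big)^{N}\ \le\ D\ \le\ \frac{N^N}{N!}\Big(\tau\,\delta^{n+2}\Big)^{N}.
\]
\item[(iii)] For fixed $n,k$ and $\delta\ge N(2n+1)$, the number $D$ is a polynomial in $\delta$ whose leading term is the upper bound in \textup{(ii)}.
\end{enumerate}
\end{thm}

Thus the exponent $n^2k^2(n+2)+n$ of $\delta$ in \eqref{eq:old} drops to $nk(n+2)+n$, and neither this exponent nor the constant in front can be lowered. Uniformly in all three parameters,
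\[
\tfrac1{16}\,n^2\delta^{n+2}\ \le\ D^{1/nk}\ \le\ e\,n^2\delta^{n+2}.
\]

\begin{ex}
For two cubic equations of order one, \eqref{eq:old} exceeds $6\cdot10^{15}$. By Theorem~\ref{thm:deg}, the true maximum lies between $52\,488$ and $1\,062\,882$.
\end{ex}

Our third result treats \emph{nested} catalytic variables, a problem raised at the end of~\cite{NY23}. Let $\Delta_j$ be the divided difference in $u_j$ at $0$. For $F\in R[u_1,\dots,u_j][[t]]$, define a list $\nabla F$ recursively. If $j=0$, it consists of $F$ alone. Otherwise it consists of $F,\Delta_jF,\dots,\Delta_j^kF$, followed by the lists of the coefficients $[u_j^0]F,\dots,[u_j^{k-1}]F$, which are series in one variable fewer. With $\mathbf u=(u_1,\dots,u_m)$, consider
\begin{equation}\label{eq:nested}
F_i=f_i(\mathbf u)+t\cdot Q_i(\nabla F_1,\dots,\nabla F_n,t,\mathbf u),\qquad 1\le i\le n.
\end{equation}

\begin{thm}\label{thm:nested}
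Let $m,n,k\ge1$ and $K:=nk^m$. Over any commutative ring, the solution of \eqref{eq:nested} consists of polynomials in $\mathbf u$ and in the solution of an explicit proper system with at most $2n(3K)^m$ unknowns. Over a field $\K$, if \eqref{eq:nested} has degree at most $\delta$ with $\delta\ge2$, each $F_i$ has degree at most $\delta^{(6K)^{m+2}}$ over $\K(t,\mathbf u)$. Doubly exponential growth in $m$ is unavoidable: the degree $2^{2^m}$ occurs with $n=1$, $k=2$ and $\delta=m+2$.
\end{thm}

Algebraicity alone, in any characteristic and with nested variables, already follows from Popescu's theorem~\cite{Pop}. What Theorems~\ref{thm:alg} and~\ref{thm:nested} add is the explicit system and the bounds. Linear systems are solved in~\cite{ABBG,BK}. For $n=k=1$, our system is essentially that of Drmota, Noy and Yu~\cite{DNY}, which Duchi and Schaeffer~\cite{DS} interpreted bijectively. For $n=1$ and under genericity hypotheses, Bostan, Notarantonio and Safey El Din~\cite{BNS} bound the degree of $F(t,a)$ by $d^k(d-1)^{2k}/k!$, where $d$ is the total degree after clearing denominators. This has the same exponent $3k$ as Theorem~\ref{thm:deg}. We know of no earlier matching lower bound.

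Several ideas below are borrowed. The equations for singular points come from~\cite{BMJ,NY23}. Truncating modulo powers of the Weierstrass polynomial of a Jacobian determinant goes back to Artin~\cite{Artin}, and Drinfeld~\cite{Dr} treats that polynomial as an unknown; our matrix factor is what makes the resulting system square and proper. The proof of Theorem~\ref{thm:deg}(iii) adapts G\"ottsche's way of counting nodal curves by tautological bundles~\cite{Go}.

Section~\ref{sec:one} presents the method in the simplest case. Sections~\ref{sec:alg}, \ref{sec:deg} and~\ref{sec:nested} prove the three theorems in turn, and Section~\ref{sec:end} lists what remains open. After translating $u$, we assume throughout that $a=0$.

\section{The case of one equation of first order}\label{sec:one}

Let $F=f(u)+tQ(F,\Delta F,t,u)$, and name the first two arguments of $Q$ by $y_0,y_1$. Writing $F=z+ux$ with $z=F(t,0)$ turns the equation into
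\[
E(x,u,z):=z+ux-f(u)-tQ(z+ux,x,t,u)=0.
\]
The method of~\cite{BMJ} imposes $E=\partial_xE=\partial_uE=0$ at some $u=U(t)$. With $y:=z+Ux$, and with $Q$ and its derivatives evaluated at $(y,x,t,U)$, these conditions read
\begin{equation}\label{eq:one}
U=t\,(U\partial_{y_0}Q+\partial_{y_1}Q),\qquad y=f(U)+tQ,\qquad x=f'(U)+t\,(x\,\partial_{y_0}Q+\partial_uQ).
\end{equation}

\begin{ex}
Bipartite planar maps give $F=1+t(1+u)(F^2+\Delta F)$. Here \eqref{eq:one} becomes
\[
U=t(1+U)(1+2yU),\quad y=1+t(1+U)(y^2+x),\quad x=t\big(2(1+U)xy+y^2+x\big),
\]
and iteration yields $z=y-Ux=1+t+3t^2+12t^3+\cdots$.
\end{ex}

There are two ways to read \eqref{eq:one}. Algebraically, with $x$ held constant, $u-U$ divides $\partial_xE$ and $(u-U)^2$ divides $E$. Divisibility still makes sense when roots collide, and this leads to Theorem~\ref{thm:alg}. Geometrically, $z$ selects a singular member in the family of curves $E(\cdot,\cdot,z)=0$. Counting such members leads to Theorem~\ref{thm:deg}.

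\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

Replacing $F_i$ by $F_i-f_i$, we may assume $f_i=0$. For later use, we let each $F_l$ have its own order $k_l\ge0$. The system is then $F=tQ(\nabla F)$, where $Q$ is a vector of polynomials in $t$, $u$ and variables $y_{l,j}$ standing for $\Delta^jF_l$, $0\le j\le k_l$. Put $N:=\sum k_l$ and $T:=\diag(u^{k_1},\dots,u^{k_n})$.

Let $W=T-W_0$, where the $i$th row of the $n\times n$ matrix $W_0$ has degree less than $k_i$ in $u$. Then $W=T(I+O(1/u))$ is invertible as a Laurent series in $1/u$. Hence every polynomial vector $v$ can be written uniquely as
\[
v=W\quo_W(v)+\rem_W(v),\qquad \deg_u\rem_W(v)_i<k_i,
\]
the quotient being the polynomial part of $W^{-1}v$. Quotient and remainder are polynomial in the coefficients of $v$ and $W_0$. We divide matrices column by column. The determinant $q:=\det W$ is monic of degree $N$. So $qW$ has the same shape as $W$, with $k_i+N$ in place of $k_i$, and we can divide by it too.

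Our unknowns are the $nN$ coefficients of $W_0$, the $(n+1)N$ coefficients of a vector $P$ of polynomials in $u$ with $\deg P_i<k_i+N$, and a vector $S=(S_1,\dots,S_n)$. Expanding in powers of $q$ defines a matrix $A(P)$ and a polynomial vector $B$ by
\[
Q\big((\Delta^jP_l+q\,u^{k_l-j}S_l)_{l,j}\big)=Q(\nabla P)+q\,A(P)S+q^2B,
\qquad
A(P)_{il}=\sum_{j}u^{k_l-j}\frac{\partial Q_i}{\partial y_{l,j}}(\nabla P).
\]
Consider the system
\begin{align}
W_0&=t\cdot\rem_WA(P),\qquad P=t\cdot\rem_{qW}Q(\nabla P),\label{eq:WP}\\
S&=t\cdot\big(\quo_{qW}Q(\nabla P)+(\quo_WA(P))\,S+\adj(W)\,B\big).\label{eq:S}
\end{align}
We read \eqref{eq:WP} coefficient by coefficient in $u$. The whole system is then proper. Its solution has $W_0$ and $P$ over $R[[t]]$, and $S\in R[u][[t]]^n$.

\begin{prop}\label{prop:main}
The solution of $F=tQ(\nabla F)$ is $F=P+q\,TS$. Moreover, the determinant of $J:=T-tA(F)$ is $q$ times a unit of $R[u][[t]]$, and $q\equiv u^N\bmod t$.
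\end{prop}

\begin{proof}
Put $F:=P+qTS$. For $j\le k_l$ we have
\begin{equation}\label{eq:Delta}
\Delta^jF_l=\Delta^jP_l+q\,u^{k_l-j}S_l,
\end{equation}
so $tQ(\nabla F)=tQ(\nabla P)+q\,tA(P)S+tq^2B$. By \eqref{eq:WP},
\[
tQ(\nabla P)=P+t\,qW\quo_{qW}Q(\nabla P),\qquad tA(P)=W_0+t\,W\quo_WA(P).
\]
Also $q^2B=qW\adj(W)B$. Adding these up and using \eqref{eq:S} gives
\[
tQ(\nabla F)=P+qW_0S+qWS=F.
\]
Next, \eqref{eq:Delta} shows that $A(F)=A(P)+qA_1$ for some matrix $A_1$. Therefore
\[
J=W\big(I-t\quo_WA(P)-t\adj(W)A_1\big).
\]
Finally $W_0\equiv0\bmod t$.
\end{proof}

Taking all $k_l=k$ proves Theorem~\ref{thm:alg}. We record two remarks. The proof is unchanged if the coefficients of $Q$ lie in $R[[t]]$. And by uniqueness of division, $q$ is the only monic polynomial of degree $N$ with the properties stated in Proposition~\ref{prop:main}.

\section{Proof of Theorem~\ref{thm:deg}}\label{sec:deg}

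\subsection{Singular configurations}\label{sec:conf}

Varieties in this section are complex. Put $M:=N+n+1$. Give $\A^M$ the coordinates $Y_1,\dots,Y_{N+n},u$, where $Y_{i+jn}$ stands for $\Delta^{k-j}F_i$. Let
\[
\zeta_r:=Y_{r+n}-uY_r,\qquad 1\le r\le N.
\]
On the solution of \eqref{eq:sys}, the $\zeta_r$ take the values $[u^j]F_i$ with $j<k$. For $z\in\A^N$, the variety $\Sigma_z:=\{\zeta=z\}$ is an affine space with coordinates $x:=(Y_1,\dots,Y_n)$ and $u$. Let $V$ be the space of $n$-tuples of polynomials of degree at most $\delta$ on $\A^M$. For $G\in V$, write $E(x,u,z)$ for its restriction to $\Sigma_z$.

A \emph{configuration} consists of a point $z$, points $p_1,\dots,p_N\in\Sigma_z$, and $\lambda_1,\dots,\lambda_N\in\PP^{n-1}$. It is \emph{good} if the values $U_i:=u(p_i)$ are distinct and $\det(Y_r(p_i))_{1\le r,i\le N}\ne0$. It is a \emph{solution for $G$} if
\begin{equation}\label{eq:sing}
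E(p_i)=0,\qquad \lambda_i\cdot\partial_xE(p_i)=0,\qquad \lambda_i\cdot\partial_uE(p_i)=0\qquad(1\le i\le N).
\end{equation}
We define $D$ as the number of good solutions for a general $G\in V$, up to permutation of the indices $i$. The following lemma will show that this number is finite.

\begin{lem}\label{lem:interp}
Fix a good configuration over an extension of $\C$, and a value $b\notin\{U_1,\dots,U_N\}$. There is a polynomial of degree at most $\delta$ whose restriction to $\Sigma_z$ has prescribed $1$-jets at $p_1,\dots,p_N$ and agrees on $u=b$ with a prescribed polynomial in $x$ of degree at most $\delta$.
\end{lem}

\begin{proof}
The last condition can be met on its own. So it suffices to realize arbitrary jets by quadrics that vanish on $\Sigma_z\cap\{u=b\}$. Call a function on $\Sigma_z$ \emph{linear} if it is the restriction of a polynomial of degree at most $1$. By goodness, there are linear forms $\ell_i$ in $Y_1,\dots,Y_N$ with $\ell_i(p_i)=1$ and $\ell_i(p_j)=0$ for $j\ne i$. Since $uY_r=Y_{r+n}-z_r$ on $\Sigma_z$, the function $u\ell_i$ is linear as well. The linear functions
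\[
\ell_i,\qquad (u-U_i)\ell_i,\qquad x_s-x_s(p_i)-\sum_{j\ne i}\frac{x_s(p_j)-x_s(p_i)}{U_j-U_i}\,(u-U_i)\,\ell_j\quad(1\le s\le n)
\]
vanish at every $p_j$ with $j\ne i$, and their $1$-jets at $p_i$ form a basis. Multiply them by the linear function $(u-b)\ell_i$. The products vanish on $u=b$, have zero $1$-jets at the $p_j$ with $j\neq i$, and still give a basis at $p_i$.
\end{proof}

The good configurations form an open subset $\cC$ of $\A^N\times(\A^{n+1}\times\PP^{n-1})^N$, which has dimension $\rho:=N(2n+1)$. It is nonempty by Lemma~\ref{lem:good} below. By Lemma~\ref{lem:interp}, the $\rho$ linear conditions \eqref{eq:sing} on $G$ are independent at every point of $\cC$. Hence the variety $\cI\subset V\times\cC$ that they define is a vector bundle over $\cC$. In particular, \emph{$\cI$ is irreducible of dimension $\dim V$}. The projection $\cI\to V$ has degree $N!\,D$.

\subsection{The generic system: proof of (i)}

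Let the coefficients $c$ of the $f_i$ and $Q_i$ be indeterminates, and put $G_i:=Y_{i+kn}-f_i-tQ_i$. The coefficients of $G$ are algebraically independent. They generate a field $\F\cong\C(V)$, over which $\C(c,t)$ is purely transcendental. So an element algebraic over $\F$, or over $\F(u)$, keeps its degree over $\C(c,t)$, or over $\C(c,t,u)$.

Let $Y(u)$, $x(u)$ and $z$ be the values of $Y$, $x$ and $\zeta$ on the solution $F$. Then $E(x(u),u,z)=0$, and $\partial_xE(x(u),u,z)$ is the matrix $J$ of Proposition~\ref{prop:main}. The roots $U_1,\dots,U_N$ of $q$ are Puiseux series in $t$ of positive valuation, so they can be substituted for $u$. Put $p_i:=(Y(U_i),U_i)$ and choose $\lambda_i\neq0$ with $\lambda_iJ(U_i)=0$. Differentiating $E(x(u),u,z)=0$ in $u$ shows that \eqref{eq:sing} holds.

\begin{lem}\label{lem:good}
This configuration is good.
\end{lem}

\begin{proof}
The determinant of $(Y_r(U_i))$ is the Vandermonde determinant of the $U_i$ times the determinant of the coefficients of $Y_1(u),\dots,Y_N(u)$ modulo $q$. The latter determinant and the discriminant of $q$ lie in $\mathbb Z[c][[t]]$ and commute with specialization of $c$. So it suffices to make each of them nonzero in one example.

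For $F_i=t\,i\,\Delta^kF_i$, we get $q=\prod_i(u^k-it)$, whose roots are distinct.

For $F_1=u+tF_1^2$ and $F_i=t\Delta^kF_{i-1}$ ($i\ge2$), the matrix $J$ is triangular and $q=u^N$. Up to order and powers of $t$, the series $Y_1,\dots,Y_N$ are $\Delta F_1,\dots,\Delta^NF_1$. Now $F_1=\sum_jC_jt^ju^{j+1}$, where the $C_j$ are the Catalan numbers. So the determinant is, up to sign and a power of $t$, the classical Hankel determinant $\det(C_{i+j})_{0\le i,j<N}=1$.
\end{proof}

We have found a point of $\cI$ above the generic point of $V$. Since $\cI$ is irreducible of dimension $\dim V$, this is the generic point of $\cI$. It generates a field $\LL$ with $[\LL:\F]=N!\,D$.

\begin{prop}\label{prop:generic}
For every $l$, the series $F_l(t,0)$ has degree $D$ over $\F$, and $F_l(t,u)$ has degree $\delta^nD$ over $\F(u)$.
\end{prop}

\begin{proof}
For $g\in V$, let $\partial_g$ be the derivation of $\F(u)$ in the direction $g$, with $\partial_gu=0$. It extends uniquely to the algebraic closure and preserves every intermediate field. The same holds over $\F$. Apply $\partial_g$ to $E(p_i)=0$ and multiply by $\lambda_i$. By \eqref{eq:sing},
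\begin{equation}\label{eq:der}
\lambda_i\cdot g(p_i)=-\lambda_i\cdot\partial_zE(p_i)\,\partial_gz\qquad(1\le i\le N).
\end{equation}
The $N$ linear forms $g\mapsto\lambda_i\cdot g(p_i)$ are independent by Lemma~\ref{lem:interp}. So \eqref{eq:der} determines $\partial_gz$, and these forms span the same space as the forms $g\mapsto\partial_gz_r$.

\emph{The point $z$ has degree $D$.} An automorphism $\sigma$ of $\overline\F$ fixing $\F(z)$ fixes all $\partial_gz_r$. Hence $g\mapsto\sigma(\lambda_j)\cdot g(\sigma p_j)$ is a linear combination of the forms $g\mapsto\lambda_i\cdot g(p_i)$. The points $p_i$ are affinely independent, so they are the common zeros of the quadrics through them. Thus $\sigma p_j=p_i$ for some $i$. Testing on $g=\ell_ie_s$, where $e_1,\dots,e_n$ is the standard basis, gives $\sigma\lambda_j=\lambda_i$ in $\PP^{n-1}$. So the conjugates of our configuration with the same $z$ are exactly its $N!$ permutations, and $[\F(z):\F]=D$.

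\emph{Each of the two series determines $z$.} Since $\zeta_r$ has degree $2$ and equals $z_r$ on $\Sigma_z$, equation \eqref{eq:der} gives $\partial_{\zeta_re_l}z=z_r\,\partial_{e_l}z$. As $J$ is invertible, $x(u)$ is algebraic over $\F(u)$, and differentiating $E(x(u),u,z)=0$ gives the same identity for $x(u)$. Now $F_l$ is a linear form in $z$ and $x(u)$ with coefficients in $\C[u]$. Therefore
\[
\partial_{\zeta_re_l}\varphi=z_r\,\partial_{e_l}\varphi\qquad\text{for }\varphi=F_l(t,0)\text{ and for }\varphi=F_l(t,u).
\]
Here $-\partial_{e_l}\varphi$ is the derivative of $\varphi$ with respect to the coefficient $f_l(0)$, which is $1+O(t)\ne0$. Hence $\F(F_l(t,0))=\F(z)$ and $\F(u,F_l)=\F(u,z,x_l(u))$.

\emph{The series $x_l(u)$ has degree $\delta^n$ over $\F(u,z)$.} The degree is at most $\delta^n$ by B\'ezout's theorem, because $x(u)$ is a simple solution of $E(\cdot,u,z)=0$. Conversely, $\LL$ is generated over $\C(\cC)$ by linear coordinates on the fibre of $\cI\to\cC$. By Lemma~\ref{lem:interp} with $b$ transcendental, the coefficients of $E(\cdot,u,z)$ are independent linear forms in these coordinates over $\C(\cC)(u)$. So, up to a purely transcendental extension, $E(\cdot,u,z)=0$ over $\LL(u)$ is the generic system of $n$ equations of degree $\delta$ in $n$ unknowns. Each coordinate of a solution of that system has degree $\delta^n$.
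\end{proof}

The generic series have coefficients in $\mathbb Z[c]$. So each has a minimal polynomial $\Pi$ that is primitive with integer coefficients, of the degree just found. By Hilbert's irreducibility theorem, these degrees are preserved by some rational specialization of $c$.

Now let $c^0$ be the coefficients of a system over an arbitrary field $\K$. Substitute $c^0+\epsilon c$ for $c$ in $\Pi$. The result is a nonzero polynomial over $\K$, since $\Pi$ is primitive, and it annihilates the series attached to $c^0+\epsilon c$. Divide it by the largest possible power of $\epsilon$, set $\epsilon=0$, and extract a nonzero coefficient with respect to $c$. This gives a nonzero annihilating polynomial for the series attached to $c^0$, of no larger degree. Part (i) follows.

\subsection{The upper bound and the leading term}

Let $\cB$ be the variety of tuples $(z,p_1,\dots,p_N)$ with $p_i\in\Sigma_z$. It has dimension $N(n+2)$. Embed $\A^M$ in $\PP^M\times\PP^1$ by $p\mapsto(p,u(p))$, and let $\overline\cB$ be the closure of $\cB$ in $\PP^N\times(\PP^M\times\PP^1)^N$. Write $H$ and $\eta$ for the hyperplane classes of $\PP^M$ and $\PP^1$. An index $i$ indicates the $i$th factor.

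\begin{lem}\label{lem:numbers}
For $I\subset\{1,\dots,N\}$ we have $\int_{\overline\cB}\prod_{i\in I}H_i^{n+1}\eta_i\prod_{i\notin I}H_i^{n+2}=N^{N-|I|}$.
\end{lem}

\begin{proof}
Use homogeneous coordinates $(w:\tilde u:Y)$ and $(\alpha:\beta)$, with $u=\tilde u/w=\beta/\alpha$. The closure of $\A^M$ is $\mathbb X=\{\alpha\tilde u=\beta w\}$, a $\PP^{M-1}$-bundle over $\PP^1$ on which $H^M=H^{M-1}\eta=1$. The rational map $\zeta:\mathbb X\dashrightarrow\PP^N$ is given by the sections $\alpha w$ and $\alpha Y_{r+n}-\beta Y_r$ of class $H+\eta$. On a fibre of $\mathbb X\to\PP^1$ they define a linear map, of rank $N+1$ if $\alpha\ne0$ and of rank $N$ if $\alpha=0$. So the base locus has dimension $n$, and the closed graph $\Gamma$ of $\zeta$ has all its fibres over $\PP^N$ of dimension at most $n+1$.

A general linear section of codimension $n+1$ misses the base locus. Hence the classes $H^{n+2}$ and $H^{n+1}\eta$ on $\Gamma$ push forward to divisor classes on $\PP^N$ of degrees
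\[
H^{n+2}(H+\eta)^{N-1}=N\qquad\text{and}\qquad H^{n+1}\eta\,(H+\eta)^{N-1}=1.
\]
The general fibre of $\Gamma\setminus\A^M$ over $\PP^N$ has dimension at most $n$. Therefore, in the $N$-fold fibre product of $\Gamma$ over $\PP^N$, the complement of $\cB$ has dimension less than $N(n+2)$. Since $\zeta$ is smooth on $\A^M$, the pullback to $\Gamma^N$ of the small diagonal of $(\PP^N)^N$ is the cycle $[\overline\cB]$. The projection formula concludes the proof.
\end{proof}

On $\PP^M\times\PP^1$, let $\cT$ be the cokernel of the map
\[
\cO(-\eta)^N\to\cO^{N+n}\oplus\cO(H)\quad\text{with columns}\quad \alpha\,dY_{r+n}-\beta\,dY_r-\alpha Y_r\,du,
\]
where the $dY_j$ form a basis of $\cO^{N+n}$ and $du$ labels the last summand. This map is injective on every fibre. So $\cT$ is a globally generated bundle of rank $n+1$, with $c(\cT)=(1+H)(1+N\eta)$. On $\A^M$ it is the cotangent bundle along the $\Sigma_z$.

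On $\overline\cC:=\overline\cB\times(\PP^{n-1})^N$, let $\xi_i$ be the hyperplane class of $\lambda_i$, and put
\[
\cE_i:=\cO(\delta H_i)^n\oplus\cT_i\otimes\cO\big((\delta-1)H_i+\xi_i\big),\qquad \cE:=\textstyle\bigoplus_i\cE_i.
\]
After homogenization, the equations \eqref{eq:sing} define a section of the globally generated bundle $\cE$, of rank $\rho=\dim\overline\cC$. Such a section has at most $\int c_\rho(\cE)$ isolated zeros \cite[Chapter~12]{Fu}. The coefficient of $\xi_i^{n-1}$ in $c_{2n+1}(\cE_i)$ is
\[
(\delta H_i)^n\Big(\tau(\delta-1)^2H_i^2+n(\delta-1)H_i(H_i+N\eta_i)+NH_i\eta_i\Big).
\]
Lemma~\ref{lem:numbers} therefore gives
\begin{equation}\label{eq:upper}
N!\,D\le\int c_\rho(\cE)=(N\nu)^N,\qquad \nu:=\delta^n\big(\tau(\delta-1)^2+2n(\delta-1)+1\big)\le\tau\delta^{n+2}.
\end{equation}
This is the upper bound in (ii).

\begin{proof}[Proof of \textup{(iii)}]
For a good configuration, the conditions \eqref{eq:sing} define a submodule of $\cO_{\PP^M}^n$. The quotient has length $\rho$ and is supported at the $p_i$. This gives a morphism from $\cC$ to a projective Quot scheme. By resolution of singularities, it extends to a smooth projective compactification $\widehat\cC$ of $\cC$ that maps to $\overline\cC$. Let $\cF$ be the resulting flat family of quotients on $\widehat\cC\times\PP^M$. The direct image $\cQ_\delta$ of $\cF(\delta)$ on $\widehat\cC$ is a vector bundle of rank $\rho$.

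For $\delta\ge\rho$, this bundle is generated by $V$. Indeed, in an affine chart containing the support of a quotient of length $\rho$, the images of the polynomials of degree at most $j$ grow strictly with $j$ until they fill the quotient. So the zeros of a general $G\in V$ are simple and lie in $\cC$, and
\[
N!\,D=\int_{\widehat\cC}c_\rho(\cQ_\delta).
\]

By flatness, $\cF$ is supported on the graphs of the maps $p_i:\widehat\cC\to\PP^M$. It thus has a finite filtration whose graded pieces are coherent sheaves on single graphs. Consequently, in the Grothendieck group of $\widehat\cC$,
\[
[\cQ_\delta]=\sum_i\kappa_i\cdot[\cO(\delta H_i)],
\]
with classes $\kappa_i$ of rank $2n+1$ that do not depend on $\delta$. The class $[\cE]$ has the same form, with $\kappa_i':=[\cE_i(-\delta H_i)]$ in place of $\kappa_i$. The classes $\kappa_i$ and $\kappa_i'$ agree on $\cC$.

It follows that $c_\rho(\cQ_\delta)$ is a universal polynomial in the $\delta H_i$ and the Chern classes of the $\kappa_i$, and $c_\rho(\cE)$ is the same polynomial with the $\kappa_i'$. In particular $D$ is a polynomial in $\delta$. Monomials in the $H_i$ of degree greater than $\dim\overline\cB=N(n+2)$ vanish. Those of degree exactly $N(n+2)$ are represented by general fibres of $\widehat\cC\to\overline\cB$. These fibres lie in $\cC$, where $\kappa_i=\kappa_i'$. So $N!\,D$ has degree at most $N(n+2)$, and its coefficient of $\delta^{N(n+2)}$ is that of $(N\nu)^N$, namely $(N\tau)^N$.
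\end{proof}

\subsection{The lower bound}

We degenerate $\Sigma_z$ to a chain of linear spaces and place one singular point on each of $N$ links. The limiting problem is triangular, and we solve it first. Put $\mu:=\tau\delta^n(\delta-1)^2$.

Let $\Psi(Y_1,\dots,Y_{N+n},\theta)$ be a general $n$-tuple of polynomials of weighted degree at most $\delta$, where $\theta$ has weight $2$ and each $Y_j$ has weight $1$. For $1\le m\le N$ and $X=(X_0,\dots,X_n)$, put
\[
\Psi_m(X;z):=\Psi(\underbrace{0,\dots,0}_{m-1},X_0,\dots,X_n,z_{m+1},\dots,z_N,z_1).
\]

\begin{lem}\label{lem:chain}
The system
\begin{equation}\label{eq:chain}
\Psi_m(X^{(m)};z)=0,\qquad\lambda_m\cdot\partial_X\Psi_m(X^{(m)};z)=0\qquad(1\le m\le N)
\end{equation}
has at least $\mu^N/2$ simple solutions with $X_0^{(m)}\ne0$ for all $m$ and $X_n^{(m)}\ne z_m$ for $m\ge2$.
\end{lem}

\begin{proof}
We solve the blocks in the order $m=N,\dots,1$. Block $N$ determines $z_1=s^2$, and block $m<N$ determines $z_{m+1}=s$. With the earlier values fixed, view $\Psi_m$ as a tuple $\Phi_m(X,s)$, homogenized to degree $\delta$ by a variable $w$. The block consists of $2n+1$ equations
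\[
\Phi_m=0,\qquad\lambda\cdot\partial_X\Phi_m=0\qquad\text{on }\PP^{n+2}\times\PP^{n-1},
\]
with B\'ezout number $\delta^n\binom{n+1}{n-1}(\delta-1)^2=\mu$.

We use Bertini's theorem in the following form. A general member of an affine family of such systems has no solution on a stratum whose dimension is less than the number of independent conditions imposed at each of its points. On an open set where all $2n+1$ conditions are independent, its solutions are simple and avoid any given hypersurface.

Along the way we prove the following statement, where $J_m$ is the square matrix $\partial\Phi_m/\partial(X_0,\dots,X_{n-1})$:
\begin{itemize}
\item[$(*_m)$] $J_m$ has corank at most $1$ at every affine zero of $\Phi_m$.
\end{itemize}

\emph{Block $N$.} Here $\Phi_N$ is general among tuples that are even in $s$. All conditions are independent where $w\ne0$, which gives simple solutions there. The hyperplane $w=0$ splits into three strata.
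\begin{itemize}
\item Where $s\ne0$ and some $X_j\ne0$, the forms $X_j^{\delta-1}X_l$ and $X_j^{\delta-2}s^2$ give $2n+1$ conditions on a stratum of dimension $2n$.
\item Where $s=0$, forms in $X$ give $2n$ conditions on a stratum of dimension $2n-1$.
\item Where $X=0$, the form $s^\delta$ (for even $\delta$) or the forms $s^{\delta-1}X_l$ (for odd $\delta$) give at least $n$ conditions on a stratum of dimension $n-1$.
\end{itemize}
So there are $\mu$ simple affine solutions, all with $sX_0\ne0$. They are paired by $s\mapsto-s$, which leaves $\mu/2$ solutions of the block. Statement $(*_N)$ holds because its failure at a point imposes $n+4$ conditions, and $(X,s)$ ranges over a space of dimension $n+2$.

\emph{Block $m<N$.} We have $\Phi_m=\Phi'+X_0\Phi''$, where $\Phi'=\Psi_{m+1}(X_1,\dots,X_n,s;z)$. The tuple $\Phi''$ is general of degree $\delta-1$, because the coefficients in $\Psi$ of the monomials divisible by $Y_m$ do not affect the earlier blocks. The Jacobian matrix of $\Phi'$ with respect to $X_1,\dots,X_n$ is $J_{m+1}$.

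At infinity, $\Phi'$ consists of $n$ general forms in $n+1$ variables. Their common zeros are simple and have $s\ne0$, so $J_{m+1}$ is invertible there. The projective set $\{\Phi'=0,\ \det J_{m+1}=0\}$ thus misses a hyperplane, and is finite. By $(*_{m+1})$, the equations $\Phi'=0$, $\lambda J_{m+1}=0$ then have finitely many solutions. On $X_0=0$, block $m$ consists of these equations and $\lambda\cdot\Phi''=0$. So it has no solution there for general $\Phi''$.

Where $X_0\ne0$, the term $X_0\Phi''$ realizes all $1$-jets. If $w=s=0$, this gives $2n$ conditions on a stratum of dimension $2n-1$. Otherwise all $2n+1$ conditions are independent. Hence there are $\mu$ simple affine solutions, all with $X_0\neq0$ and $s\ne X_n^{(m+1)}$.

It remains to check $(*_m)$. Where $X_0\ne0$, count conditions as for $m=N$. Where $X_0=0$, the columns of $J_m$ are $\Phi''$ and $n-1$ columns of $J_{m+1}$. These $n-1$ columns are independent outside the finite set found above. On that set they have rank at least $n-2$ by $(*_{m+1})$, and a general $\Phi''$ raises the rank by one.

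The Jacobian matrix of \eqref{eq:chain} is block triangular, so the $\mu^N/2$ solutions obtained are simple.
\end{proof}

Let $\epsilon\ne0$. Rescaling the $Y_r$ and the $z_r$ preserves $V$ and goodness, and turns the equations of $\Sigma_z$ into $Y_{r+n}=z_r+\epsilon^ruY_r$. In these coordinates take
\[
G:=\Psi(Y,\,Y_{n+1}-\epsilon uY_1)\in V,
\]
which equals $\Psi(Y,z_1)$ on $\Sigma_z$. To look for the point $p_m$, use on $\Sigma_z$ the coordinates $Y_m,\dots,Y_{m+n-1}$ and $v:=\epsilon^mu$, with $v\ne0$ if $m\ge2$. The other coordinates are given recursively by
\[
Y_{r+n}=z_r+\epsilon^{r-m}vY_r\quad(r\ge m),\qquad Y_r=\epsilon^{m-r}(Y_{r+n}-z_r)/v\quad(r<m).
\]
These expressions are regular at $\epsilon=0$, where they become
\[
Y_r=0\quad(r<m),\qquad Y_{m+n}=z_m+vY_m,\qquad Y_{r+n}=z_r\quad(r>m).
\]
Where $Y_m\ne0$, we may trade $v$ for $Y_{m+n}$, and $v\ne0$ means $Y_{m+n}\ne z_m$. So at $\epsilon=0$ the system \eqref{eq:sing} becomes \eqref{eq:chain}.

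By the implicit function theorem, the solutions of Lemma~\ref{lem:chain} deform to simple solutions of \eqref{eq:sing} for small $\epsilon\ne0$. They satisfy $|U_1|<\dots<|U_N|$, so no two of them differ by a permutation. They are good, since $(Y_r(p_m))_{r,m\le N}$ tends to a triangular matrix with nonzero diagonal. Being simple, they persist under all small perturbations of $G$ in $V$. Hence $D\ge\mu^N/2$, which completes the proof of Theorem~\ref{thm:deg}.

\section{Proof of Theorem~\ref{thm:nested}}\label{sec:nested}

We remove the catalytic variables one at a time. A system \emph{of level $j$} is a system $F=tQ$ in $n_j$ unknowns from $R[u_1,\dots,u_j][[t]]$, in which $r_j$ \emph{active} unknowns occur through their lists $\nabla F_i$ and the others occur only undifferentiated. Let $\delta_j$ bound the total degree of $Q$. After subtracting the $f_i$, the system \eqref{eq:nested} has level $m$, with $n_m=r_m=n$ and $\delta_m=\delta^2$. A system of level $0$ is proper.

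Take a system of level $j\ge1$. Regard $u_1,\dots,u_{j-1}$ and the entries of the lists $\nabla[u_j^e]F_i$ as coefficients. What remains is a system as in Section~\ref{sec:alg} in the variable $u_j$, with order $k$ for the active unknowns and order $0$ for the others. Thus $N=kr_j$. Write down \eqref{eq:WP} and \eqref{eq:S}, and in them replace $[u_j^e]F_i$ by the unknown $[u_j^e]P_i$, for active $i$ and $e<k$. Then \eqref{eq:WP} is a system of level $j-1$, with
\[
r_{j-1}=N=nk^{m-j+1}\le K,\qquad n_{j-1}=(2n_j+1)N\le3Kn_j.
\]
Given its solution, solve \eqref{eq:S} for $S$. The vector $F=P+qTS$ does satisfy $[u_j^e]F_i=[u_j^e]P_i$ for active $i$ and $e<k$. So it solves the system of level $j$, by Proposition~\ref{prop:main} and the first remark after it.

Iterate down to level $0$. By \eqref{eq:Delta} and induction, every unknown and every list entry that occurs is a polynomial in $\mathbf u$, the unknowns of level $0$ and the $m$ vectors $S$. Substituting these polynomials in the $m$ equations \eqref{eq:S} and adjoining the system of level $0$ gives a proper system. It has $\sum_jn_j\le2n(3K)^m$ unknowns.

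To bound degrees at level $j$, give weight $s$ to the coefficient of $u_j^{k_i-s}$ in the $i$th row of $W_0$, and weight $1$ to all other variables. Then the $i$th row of $W$ is homogeneous of weight $k_i$, and $q$ is homogeneous of weight $N$. Taking a quotient by $W$ or $qW$ does not increase weights, and taking a remainder increases them by at most $k+N$. The expressions \eqref{eq:Delta} have weight at most $k+N+1\le3K$. So, apart from the factor $t$, the right-hand sides of \eqref{eq:WP} and \eqref{eq:S} have degree at most
\[
(\delta_j+1)(k+N+1)\le6K\delta_j.
\]
The final substitutions multiply degrees by at most $(3K)^m$. The proper system therefore has degree at most $\delta^2(18K^2)^m\le\delta^{7mK}$ in its unknowns. Its B\'ezout number is at most $\delta^{14mnK(3K)^m}\le\delta^{(6K)^{m+2}}$.

For the last assertion, list the squarefree monomials in $\mathbf u$ as $\omega_1,\dots,\omega_{2^m}$. Put $z_i:=[\omega_i]F$ and $z_0:=0$. For $k=2$, the $z_i$ with $i\ge1$ are entries of $\nabla F$. With indeterminates $c_i$, consider
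\[
F=t\sum_i\omega_i\,(c_i+z_{i-1}+z_i^2).
\]
Then $z_i=t(c_i+z_{i-1}+z_i^2)$. The discriminant of this quadratic equation has degree one in $c_i$, on which $z_1,\dots,z_{i-1}$ do not depend. So each $z_i$ doubles the degree of the field. Distinct conjugates of $(z_i)_i$ give distinct conjugates of $F=\sum_i\omega_iz_i$. Hence $F$ has degree $2^{2^m}$ over $\Q(c,t,\mathbf u)$.\qed

\section{Summary and future work}\label{sec:end}

Solving a system of DDEs comes down to three steps:
\begin{enumerate}
\item Subtract the $f_i$ and form the proper system \eqref{eq:WP}--\eqref{eq:S}.
\item If there are further nested variables, repeat the construction on \eqref{eq:WP}.
\item Eliminate the auxiliary unknowns, after saturating by the Jacobian determinant.
\end{enumerate}
With one catalytic variable, the minimal polynomial of $F_i(t,a)$ has degree at most $D(n,k,\delta)$, and generic systems reach this value.

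\paragraph{Future work.} Three questions are not settled here.
\begin{enumerate}
\item We have no closed formula for $D(n,k,\delta)$. For small $\delta$, the two bounds of Theorem~\ref{thm:deg}(ii) differ by a factor of up to $2(4e)^{nk}$.
\item For nested variables we show only that the growth in $m$ is doubly exponential. The sharp exponent remains unknown.
\item We have not analysed the cost of the elimination step. The system \eqref{eq:WP} is suited to Newton iteration, which could be combined with the guess-and-prove methods of~\cite{BNS}.
\end{enumerate}

\end{document}
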